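# A short proof of the $H^{-1}$ a priori estimate for generalized Korteweg–de Vries equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim and Laurens proved local-in-time a priori bounds in $H^{-1}(\mathbb R)$ for small, localized, non-integrable perturbations of the KdV equation. We give a short, self-contained proof based on one weighted $L^2$ identity for the Gardner variable, in which the perturbation is estimated pointwise. The proof also gives their local smoothing estimate and their dependence of the lifespan and the bound on the data. It needs no smallness of the coefficients.

## 1. Introduction

All functions are real-valued, primes denote $x$-derivatives, and $\|\cdot\|_p$ is the $L^p(\mathbb R)$ norm. We consider

$$
u_t+u'''-6uu'=F,\qquad F=(a_1u')'+a_2u^2+a_3u'+a_4u, \tag{1}
$$

with given coefficients $a_j(t,x)$.

### Previous results

For KdV itself ($F=0$), a priori bounds and local smoothing in $H^{-1}(\mathbb R)$ are due to Buckmaster and Koch [BK]. Conserved energies at this regularity were constructed in [KVZ, KT], and well-posedness was proved by Killip and Vişan [KV].

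Ifrim and Laurens [IL] obtained the first such bounds for non-integrable perturbations. They assume that the coefficients are smooth and that

$$
|a_j|+|a_j'|\le \epsilon_j(1+x^2)^{-1},\qquad j=1,2,3,4, \tag{2}
$$

with $\epsilon_1,\epsilon_2,\epsilon_3$ sufficiently small. Their main theorem [IL, Theorem 1.1 and Remark 1.2] says that smooth solutions with $\|u(0)\|_{H^{-1}}\le A$ satisfy

$$
\sup_{|t|\le T}\|u(t)\|_{H^{-1}}\lesssim A(1+A)^2\quad\text{for some } T\gtrsim(1+A)^{-4}. \tag{3}
$$

They also prove the local smoothing bound [IL, Theorem 1.5]

$$
\sup_{x_0}\int_{-T}^T\int_{x_0-1}^{x_0+1}u^2\,dx\,dt\le C(A). \tag{4}
$$

Theirs is the only proof I know of. It uses the renormalized perturbation determinant, the diagonal Green's function theory of [KV], and commutator estimates from [BKV]. Thirteen further lemmas control the resulting series in trace ideals and in a local smoothing norm.

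### The result

For $\kappa\ge1$ put $\|f\|_{H^s_\kappa}^2=\int(\xi^2+\kappa^2)^s|\hat f(\xi)|^2\,d\xi$, where the Fourier transform is unitary.

**Theorem 1.** *For every $K\ge1$ there is $C_0=C_0(K)$ with the following property. Let $0\le m\in C^2(\mathbb R)$ satisfy $\|m\|_1+\|m\|_{W^{2,\infty}}\le K$, and let the coefficients be smooth with*

$$
|a_1|+|a_1'|+|a_2|+|a_3|+|a_3'|+|a_4|\le m(x). \tag{5}
$$

*Let $u\in C([-T,T];H^2)$ solve (1) with $\|u(0)\|_{H^{-1}}\le A$. If $\kappa\ge C_0(1+A)^2$ and $T\le\kappa^{-2}$, then*

$$
\sup_{|t|\le T}\|u(t)\|_{H^{-1}_\kappa}^2+\int_{-T}^T\!\int m\,u^2\,dx\,dt\le C_0\|u(0)\|_{H^{-1}_\kappa}^2. \tag{6}
$$

This implies (3) and (4) under (2), **for arbitrary constants $\epsilon_j$**. Indeed, take

$$
m(x)=\frac{\epsilon_1+\dots+\epsilon_4}{1+x^2}+\frac1{1+(x-x_0)^2},\qquad \kappa=C_0(1+A)^2,\qquad T=\kappa^{-2}.
$$

Then $K$ can be chosen independently of $x_0$, and $\|f\|_{H^{-1}_\kappa}\le\|f\|_{H^{-1}}\le\kappa\|f\|_{H^{-1}_\kappa}$. As usual, smooth solutions are understood in the Sobolev or Schwartz sense.

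Section 2 is the complete proof. Section 3, which is not needed for Theorem 1, extends it to $L^2$ solutions and to the more technical coefficient hypotheses also considered in [IL].

### What is borrowed and what is new

Controlling the perturbation by local smoothing is the strategy of [IL]. We implement it with three known devices.

- The substitution $u=w'+\kappa w+w^2$ is Gardner's form of the Miura map [M, MGK]. Miura maps were used at $H^{-1}$ regularity in [KPST, BK]. This form was used for the integrable KdV hierarchy by Klaus, Koch and Liu [KKL].
- Smoothing by a monotone weight is due to Kato [K].
- Exponential weights that absorb anti-diffusion are familiar at higher regularity; see [CKS, Ak, MTZ].

The difficulty in applying the substitution to (1) is that the equation for $w$ contains the nonlocal term $(\partial+\kappa+2w)^{-1}F$. The new step is to move this inverse onto the energy multiplier. The resulting function $z$ solves a first-order ODE, which bounds $z'$ and $z''$ pointwise. All four terms of $F$ are then absorbed by the positive terms in Kato's identity. No Green's function, trace ideal, multilinear expansion or commutator estimate is needed, and no result from the papers cited is assumed.

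## 2. Proof of Theorem 1

### Step 1. The change of variable

**Lemma.** *On the ball $\|u\|_{H^{-1}_\kappa}<\sqrt\kappa/8$ there is a $C^1$ map $u\mapsto w\in L^2$ such that*

$$
u=w'+\kappa w+w^2,\qquad \tfrac12\|w\|_2\le\|u\|_{H^{-1}_\kappa}\le2\|w\|_2. \tag{7}
$$

*The operator $L=\partial+\kappa+2w:L^2\to H^{-1}_\kappa$ and its adjoint $L^*=-\partial+\kappa+2w:H^1_\kappa\to L^2$ have inverses of norm at most $2$. If $u\in H^k$ for an integer $k\ge0$, then $w\in H^{k+1}$.*

*Proof.* The operator $\partial+\kappa:L^2\to H^{-1}_\kappa$ is an isometric isomorphism. From $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ and duality,

$$
\|f\|_\infty\le\kappa^{-1/2}\|f\|_{H^1_\kappa},\qquad \|fg\|_{H^{-1}_\kappa}\le\kappa^{-1/2}\|f\|_2\|g\|_2. \tag{8}
$$

Hence $w\mapsto(\partial+\kappa)^{-1}(u-w^2)$ maps the ball $\|w\|_2\le\sqrt\kappa/4$ into its interior, with Lipschitz constant at most $\frac12$. Its unique fixed point satisfies (7), because $\|w^2\|_{H^{-1}_\kappa}\le\frac14\|w\|_2$.

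By (8), multiplication by $2w$ has norm at most $\frac12$ from $L^2$ to $H^{-1}_\kappa$. This proves the claims about $L$ and $L^*$. Since $L$ is the derivative of $w\mapsto u$, the inverse function theorem shows that $u\mapsto w$ is $C^1$.

Finally, $(\partial+\kappa)^{-1}$ is convolution with $e^{-\kappa x}\mathbf 1_{x>0}$, so it maps $L^2$ and $L^1$ into $L^\infty$. Thus $u\in L^2$ gives $w\in L^\infty$, then $w^2\in L^2$, and then $w\in H^1$. Higher regularity follows by induction from $w'=u-\kappa w-w^2$. ∎

### Step 2. The energy identity

The reflection $(t,x)\mapsto(-t,-x)$ preserves the form of (1) and the hypotheses, with $m$ reflected. So we consider only $t\ge0$. Define

$$
\phi(x)=\exp\Big(48\int_{-\infty}^xm\Big),\qquad B=e^{48K},
$$

and take $\kappa\ge48K$. Then

$$
1\le\phi\le B,\qquad 0\le\phi'=48m\phi\le\kappa\phi .
$$

Below, $C$ denotes constants depending only on $K$. In particular $|\phi'|+|\phi''|+|\phi'''|\le C$.

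For now we work on a time interval starting at $0$ on which

$$
\|u(t)\|_{H^{-1}_\kappa}<\frac{\sqrt\kappa}{8B}. \tag{9}
$$

Let $w(t)$ be given by the Lemma. By (1), $u$ is $C^1$ in time with values in $H^{-1}$. So $w$ is $C^1$ in time with values in $L^2$, and $w(t)\in H^3$. Define

$$
E=\int\phi w^2\,dx,\qquad z=(L^*)^{-1}(\phi w).
$$

Write $p=\kappa w+w^2$, so that $u=w'+p$. Differentiation gives

$$
u_t=Lw_t,\quad u'=Lw',\quad u'''=Lw'''+6w'w'',\quad L(pw')=pu'+p'w'=uu'-w'w''.
$$

Therefore (1) becomes

$$
LG=F,\qquad G:=w_t+w'''-6pw'\in L^2 .
$$

It follows that $\int\phi wG=\int(L^*z)G=\int zF$. On the other hand,

$$
2wG=(w^2)_t+(w^2)'''-\big(3(w')^2+3w^4+4\kappa w^3\big)'.
$$

Multiplying by $\phi$ and integrating by parts, we obtain

$$
\frac{dE}{dt}+\int\phi'\big(3(w')^2+3w^4+4\kappa w^3\big)=\int\phi'''w^2+2\int zF. \tag{10}
$$

### Step 3. A pointwise bound for the perturbation

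By the Lemma, (8) and (9),

$$
\|z\|_{H^1_\kappa}\le2B\|w\|_2,\qquad \|z\|_\infty\le4B\kappa^{-1/2}\|u\|_{H^{-1}_\kappa}\le1. \tag{11}
$$

The equation $L^*z=\phi w$ shows that $z\in H^2$, with

$$
z'=(\kappa+2w)z-\phi w,\qquad z''=(\kappa+2w)z'+(2z-\phi)w'-\phi'w. \tag{12}
$$

Using $|z|\le1\le\phi$ and $\phi'\le\kappa\phi$, we get $|z'|\le\kappa|z|+3\phi|w|$, and then

$$
\begin{aligned}
|z''|&\le(\kappa+2|w|)(\kappa|z|+3\phi|w|)+3\phi|w'|+\kappa\phi|w|\\
&\le\kappa^2|z|+6\kappa\phi|w|+6\phi w^2+3\phi|w'| .
\end{aligned}
$$

Set $Q=|w'|+w^2+\kappa|w|+\kappa^2|z|$. These bounds and (7) give

$$
|u|,\ |z|,\ |uz|\le Q,\qquad \kappa|z'|\le3\phi Q,\qquad |z''|\le6\phi Q. \tag{13}
$$

Now integrate by parts to remove all derivatives from $u$:

$$
\int zF=\int u\,\big[a_1z''+(a_1'-a_3)z'+(a_4-a_3')z+a_2uz\big]. \tag{14}
$$

By (5) and (13), the bracket is at most $6m\phi Q$ in absolute value. Hence

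$$
2\Big|\int zF\Big|\le12\int m\phi Q^2=\frac14\int\phi'Q^2\le\int\phi'\big((w')^2+w^4+\kappa^2w^2+\kappa^4z^2\big). \tag{15}
$$

The constant $12$ does not depend on $K$. This is why the coefficients need not be small.

### Step 4. Conclusion

Insert (15) into (10). Using $4\kappa|w|^3\le w^4+4\kappa^2w^2$, and $\kappa\|z\|_2\le2B\|w\|_2$ from (11), we find

$$
\frac{dE}{dt}+\int\phi'\big((w')^2+w^4+\kappa^2w^2\big)\le\int\phi'''w^2+\int\phi'\big(6\kappa^2w^2+\kappa^4z^2\big)\le C\kappa^2E .
$$

Since $u^2\le3\big((w')^2+w^4+\kappa^2w^2\big)$ and $\phi'\ge3m$, this gives

$$
\frac{dE}{dt}+\int mu^2\le C\kappa^2E. \tag{16}
$$

By (7), $\frac14\|u\|_{H^{-1}_\kappa}^2\le E\le4B\|u\|_{H^{-1}_\kappa}^2$. As $t\le\kappa^{-2}$, Grönwall's inequality yields $C_1=C_1(K)\ge1$ such that

$$
\|u(t)\|_{H^{-1}_\kappa}^2+\int_0^t\!\int mu^2\le C_1\|u(0)\|_{H^{-1}_\kappa}^2\le C_1A^2 \tag{17}
$$

for as long as (9) holds.

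Take $C_0=64B^2C_1$, which exceeds $48K$. If $\kappa\ge C_0(1+A)^2$, then $C_1A^2<\kappa/(8B)^2$. So (9) holds at $t=0$. By (17) and continuity, there is no first time in $[0,T]$ at which it fails. Thus (17) holds on $[0,T]$, and together with its reflection it gives (6). ∎

## 3. Rougher solutions and more general coefficients

Let $J_n=[n,n+1]$, and consider the following alternative to (5):

$$
\begin{gathered}
\sum_{n\in\mathbb Z}c_n+\sup_n\|a_4\|_{L^\infty_tH^1(J_n)}\le K,\\
c_n:=\|a_1\|_{L^\infty_tH^1(J_n)}+\|a_2\|_{L^\infty_tL^\infty(J_n)}+\|a_3\|_{L^2_tH^1(J_n)}.
\end{gathered}\tag{18}
$$

We no longer assume the coefficients smooth; they are measurable and their derivatives are weak derivatives. Under either (5) or (18), formula (14) with test functions $z\in H^2$ defines $F\in L^1_tH^{-2}$ for every $u\in C_tL^2$. So (1) makes sense in distributions, with $6uu'=3(u^2)'$.

**Theorem 2.** *Theorem 1 holds for all distributional solutions $u\in C([-T,T];L^2)$, without smoothness of the coefficients. If (5) is replaced by (18), the same conclusion holds with the weight $(1+(x-x_0)^2)^{-1}$ in place of $m$ in (6), uniformly in $x_0$.*

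*Proof.* **The identity (10) for $L^2$ solutions.** On the set of $u\in L^2$ satisfying (9), the last paragraph of the Lemma's proof shows that $u\mapsto w$ is continuous from $L^2$ to $H^1$. The map $u\mapsto z$ is continuous into $H^1$ by its definition, and hence into $H^2$ by (12).

Work on a compact time interval where (9) holds. Let $u_\eta=\rho_\eta*u$, where $\rho_\eta\ge0$ is a standard mollifier in $x$. Then $u_\eta$ satisfies (9), is absolutely continuous in time with values in $H^2$, and converges to $u$ in $C_tL^2$. It solves KdV with the forcing term

$$
F_\eta=\rho_\eta*F+3\big(\rho_\eta*(u^2)-u_\eta^2\big)' .
$$

Since $L^1\subset H^{-1}$, we have $F_\eta\to F$ in $L^1_tH^{-2}$.

Step 2 did not use the form of $F$, so it gives (10) for $u_\eta$ and $F_\eta$ at almost every time. Integrate in time and let $\eta\to0$, using $w_\eta\to w$ in $C_tH^1$ and $z_\eta\to z$ in $C_tH^2$. We find that $E$ is absolutely continuous and satisfies (10) almost everywhere. Steps 3 and 4 use only $w\in H^1$ and $z\in H^2$, so the first assertion follows.

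**The hypothesis (18).** Fix $\chi\in C_c^\infty$ with $\chi\ge\mathbf 1_{[0,1]}$, and take

$$
m(x)=\frac1{1+(x-x_0)^2}+3\sum_nc_n\chi(x-n).
$$

After enlarging $K$ by an absolute factor, $\|m\|_1+\|m\|_{W^{2,\infty}}\le K$. We need only estimate (14) again, using (11) and (13).

- On $J_n$ we have $|a_1|+|a_2|\le2c_n$. So $a_1uz''+a_2u^2z$ contributes at most $4\int m\phi Q^2$.

- On a unit interval, $\|f\|_\infty^2\le\|f\|_2^2+2\|f\|_2\|f'\|_2$. Thus $\|z'\|_{L^\infty(J_n)}\le7B\kappa^{-1/2}\|Q\|_{L^2(J_n)}$. For $\kappa\ge49B^2$, the term $a_1'uz'$ therefore contributes at most $\int mQ^2$.

- Since $H^1(J_n)$ is an algebra and $\|z\|_{H^1}^2\le CE$, Young's inequality on each $J_n$ gives
$$
\int|u(a_3z)'|\le\int mQ^2+C\beta(t)E,\qquad \beta(t)=\sum_{n:\,c_n>0}c_n^{-1}\|a_3(t)\|_{H^1(J_n)}^2 .
$$
Here $\int\beta\,dt\le\sum c_n\le K$.

- The algebra property also gives $|\int a_4zu|\le\|a_4z\|_{H^1}\|u\|_{H^{-1}}\le C\kappa E$.

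Altogether,

$$
2\Big|\int zF\Big|\le12\int m\phi Q^2+C(\kappa+\beta(t))E.
$$

So (16) holds with $\kappa^2+\beta(t)$ in place of $\kappa^2$, and the rest of Step 4 is unchanged. ∎

Theorem 2 contains the a priori bounds of the more general [IL, Theorem 5.2]. Put $\psi_y(x)=\operatorname{sech}\frac{x-y}6$, and let each occurrence of $X$ stand for $H^1$ or $W^{1,\infty}$. The hypotheses there are that $a_4\in L^\infty_tX$ and that

$$
\int\Big(\|\psi_ya_1\|_{L^\infty_tX}+\|\psi_ya_2\|_{L^\infty_{t,x}}+\|\psi_ya_3\|_{L^2_tX}\Big)\,dy
$$

is small. These hypotheses imply (18) even if the integral is only finite, because $1/\psi_y$ is bounded in $W^{1,\infty}(J_n)$ uniformly for $y\in J_n$. The local smoothing norm of [IL] is equivalent to $\sup_y\|\psi_yu'\|_{L^2_tH^{-1}_\kappa}$. It is controlled by Theorem 2, since

$$
\|\psi_yu'\|_{H^{-1}_\kappa}\le\|\psi_yu\|_2+\|\psi_y'u\|_2\lesssim\big\|(1+(x-y)^2)^{-1/2}u\big\|_2 .
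$$
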